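# The hybrid Euler–Hadamard product by Fourier inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the hybrid product formula of Gonek, Hughes and Keating. We average $(\log\zeta)''$ along one vertical line in the half-plane of absolute convergence, and evaluate the average once by the Euler product and once by the Hadamard product. No contour is moved and no explicit formula is quoted. In an independent final section we reprove their theorem on the second and fourth moments of $\zeta/P_X$, without any twisted moment formula.

## 1. Introduction

Write $s=\sigma+it$. Let $X\ge2$ and $L=\log X$. Let $u\ge0$ be a $C^\infty$ function of mass 1 supported on $[e^{1-1/X},e]$. With $E_1(z)=\int_z^\infty e^{-x}\,dx/x$, put
$$U(z)=\int_0^\infty u(x)E_1(z\log x)\,dx,$$
$$P_X(s)=\exp\Big(\sum_{2\le n\le X}\frac{\Lambda(n)}{n^s\log n}\Big),\qquad Z_X(s)=\prod_\rho e^{-U((s-\rho)L)}.$$
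Here $\rho$ runs over the nontrivial zeros of $\zeta$, with multiplicity. The function $e^{-U}$ extends to an entire function (Step 1 below) and is always read in that sense.

The main theorem of Gonek, Hughes and Keating [GHK, Theorem 1] states that for $\sigma\ge0$, $|t|\ge2$ and any integer $K\ge1$,
$$\zeta(s)=P_X(s)Z_X(s)\Big(1+O\Big(\frac{X^{K+2}}{(|s|L)^K}\Big)+O(X^{-\sigma}L)\Big),\tag{1}$$
with constants depending on $u$ and $K$.

### The known proof

The proof in [GHK] starts from a smoothed explicit formula of Bombieri and Hejhal [BH]. That formula comes from moving a contour across all the zeros of $\zeta$. This needs bounds for $\zeta'/\zeta$ in the critical strip and to its left, which are usually deduced from the Hadamard product, Stirling's formula and local zero counts.

The explicit formula is then integrated horizontally, with branch conventions for lines through zeros. The zeros themselves are treated separately. Later versions, such as [BK], [BF] and [Y], follow the same route. Inoue [In] generalised the formula to other smoothing widths and to iterated integrals of $\log\zeta$.

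### What is new

We give a direct proof of the following explicit form of (1). Put
$$\phi(y)=e^yu(e^y),\qquad w(y)=\int_{-\infty}^y\phi,\qquad C_K=\int|\phi^{(K-1)}|.$$
Thus $\phi$ is a probability density on $[1-1/X,1]\subset[\frac12,1]$.

**Theorem A.** *The function $Z_X$ is entire. For $\sigma\ge0$ and $|t|\ge2$,*
$$\zeta(s)=P_X(s)Z_X(s)\,e^{R(s)-B(s)},$$
*where*
$$R(s)=U((s-1)L)-\sum_{m\ge1}U((s+2m)L),\qquad B(s)=\sum_{2\le n\le X}\frac{\Lambda(n)}{n^s\log n}\,w\Big(\frac{\log n}L\Big).$$
*For every integer $K\ge1$,*
$$|R(s)|\le\frac{2^{K+2}C_KX}{(|s|L)^K},\qquad |B(s)|\le(1+L)X^{-\sigma(1-1/X)}.$$

Section 3 reads off (1). It also records one necessary correction: the constant in the last term of (1) cannot be uniform as $\sigma\to+\infty$.

The proof uses only the Euler product, the Hadamard product, and the fact that the zeros other than $-2,-4,\dots$ lie in $0\le\sigma\le1$. It dispenses with the Bombieri–Hejhal lemma, the contour shift and the estimates behind it, the horizontal integration of $\zeta'/\zeta$, and all case distinctions. Logarithms of $\zeta$ occur only for $\sigma\ge2$.

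Comparing the two products through an integral transform goes back to Riemann. Muñoz and Pérez-Marco [MP] derive general distributional explicit formulas in this way. Our point is that one suitable kernel gives the hybrid product itself, and that the identity theorem then carries it into the critical strip.

We also reprove the moment theorem [GHK, Theorem 3], which has the longest proof in that paper.

**Theorem B.** *Fix $\epsilon>0$ and let $X,T\to\infty$ with $X\ll(\log T)^{2-\epsilon}$. For $k=1,2$,*
$$\frac1T\int_T^{2T}\Big|\frac{\zeta(\frac12+it)}{P_X(\frac12+it)}\Big|^{2k}dt\sim g_k\Big(\frac{\log T}{e^\gamma\log X}\Big)^{k^2},\qquad g_1=1,\quad g_2=\frac1{12}.$$

For $k=2$, [GHK] quotes a twisted fourth moment formula from Gaggero's thesis and then evaluates several multiple sums. Heap [H] extended the range to $X\le10^{-4}(\log T\log\log T)^2$, again starting from twisted moment formulas (for these see [HY], [BBLR]). Our proof covers the range of [GHK], not Heap's larger range. It uses only textbook results, and the constants $g_k$ come from a single Euler product.

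## 2. Proof of Theorem A

**Step 1. The function $U$.** We have $U(z)=\int\phi(y)E_1(zy)\,dy$. Since $E_1(z)+\log z$ is entire, so is $U(z)+\log z$. Hence $F(z)=e^{-U(z)}$ is entire, and its only zero is a simple zero at $0$.

For $\Re z>0$ we have $E_1(zy)=\int_y^\infty e^{-zx}dx/x$, so
$$U(z)=\int_0^\infty w(x)e^{-zx}\,\frac{dx}x.\tag{2}$$

Let $\delta(z)=\min_{r\ge0}|z+r|$ be the distance from $z$ to $(-\infty,0]$. If $\delta(z)>0$, take a horizontal path in the definition of $E_1$ and integrate by parts $K-1$ times in $y$:
$$U(z)=\int_0^\infty\!\!\int\phi(y)\frac{e^{-(z+r)y}}{z+r}\,dy\,dr=\int_0^\infty\!\!\int\phi^{(K-1)}(y)\frac{e^{-(z+r)y}}{(z+r)^K}\,dy\,dr.$$
Since $\frac12\le y\le1$, this gives
$$|U(z)|\le2C_K\max(e^{-\Re z},e^{-\Re z/2})\,\delta(z)^{-K}.\tag{3}$$

**Step 2. The identity for $\sigma>3$.** Let $\omega$ run over all zeros of $\zeta$, trivial or not, and over the pole. Let $m_\omega$ be the order of $\zeta$ at $\omega$, so that $m_1=-1$. The function $(s-1)\zeta(s)$ is entire of order one. Hadamard's theorem [T, §2.12] gives
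$$\zeta(s)=e^{a+bs}\prod_\omega\big((1-s/\omega)e^{s/\omega}\big)^{m_\omega},\qquad\sum_\omega|m_\omega||\omega|^{-2}<\infty.$$
Computing $(\log\zeta)''$ from the Euler product and from this product, we get
$$\sum_n\frac{\Lambda(n)\log n}{n^z}=-\sum_\omega\frac{m_\omega}{(z-\omega)^2}\qquad(\Re z\ge2).\tag{4}$$
Here $|z-\omega|\ge1$, so $|\omega|\le(1+|z|)|z-\omega|$. Thus both series are $O((1+|z|)^2)$, even with absolute values inside.

The function $w(y/L)e^{-y}/y^2$, taken to be $0$ for $y\le L/2$, is a Schwartz function. By Fourier inversion it equals $\int h(\tau)e^{-i\tau y}d\tau$ for some Schwartz function $h$. Therefore
$$\int h(\tau)\,e^{-(s-1+i\tau)y}\,d\tau=\frac{w(y/L)}{y^2}\,e^{-sy}\qquad(y>0).\tag{5}$$

Let $\sigma>3$. Put $z=s-1+i\tau$ in (4) and integrate against $h(\tau)\,d\tau$. The bound after (4) lets us integrate term by term. On the left, apply (5) with $y=\log n$. On the right, write $(z-\omega)^{-2}=\int_0^\infty ye^{-(z-\omega)y}dy$. By (5) and (2), this term integrates to
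$$\int_0^\infty w(y/L)e^{-(s-\omega)y}\,\frac{dy}y=U((s-\omega)L).$$
Hence
$$\sum_{n\ge2}\frac{\Lambda(n)}{n^s\log n}\,w\Big(\frac{\log n}L\Big)=-\sum_\omega m_\omega U((s-\omega)L).$$
Since $w(y)=1$ for $y\ge1$, the left side is $\log\zeta(s)-\log P_X(s)+B(s)$. Exponentiating gives
$$\zeta(s)=P_X(s)\,e^{-B(s)}\prod_\omega F((s-\omega)L)^{m_\omega}.\tag{6}$$

**Step 3. Continuation.** Let $s$ range over a compact set. Then $\Re(s-\omega)$ is bounded below, and $\delta(s-\omega)\gg|\omega|$ for all but finitely many $\omega$. For these $\omega$, (3) with $K=2$ gives $U((s-\omega)L)\ll|\omega|^{-2}$.

So $Z_X$ is entire and the right side of (6) is meromorphic in $\mathbb C$. By the identity theorem, (6) holds everywhere. The nontrivial zeros contribute $Z_X(s)$. For $t\ne0$, the pole and the trivial zeros contribute $e^{R(s)}$.

**Step 4. The bounds.** For $\sigma\ge0$ and $|t|\ge2$ we have $\delta(s+2m)\ge|s|$ and $\delta(s-1)\ge|s|-1\ge|s|/2$. By (3),
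$$|R(s)|\le\frac{2C_K}{(|s|L)^K}\Big(2^KX+\sum_{m\ge1}X^{-m}\Big)\le\frac{2^{K+2}C_KX}{(|s|L)^K}.$$
Only integers $n\in(X^{1-1/X},X]$ contribute to $B(s)$. There are at most $1+X(1-e^{-L/X})\le1+L$ of them, and each contributes at most $X^{-\sigma(1-1/X)}$. ∎

## 3. Recovering the form (1)

A given $u$ satisfies the support condition only for $X$ in a bounded range. So $R$ and $B$ are $O_{u,K}(1)$, and
$$e^{R-B}=1+O_{u,K}(|R|+|B|).$$
This proves (1) for all $\sigma\ge0$, with the last term multiplied by $X^{\sigma/X}$.

That factor is at most $e$ for $0\le\sigma\le X/L$, a range which always contains $[0,2]$. It is at most $e^{\sigma/e}$ in general. So (1) holds as printed in the critical strip, and in every fixed strip $0\le\sigma\le\sigma_0$.

**The factor cannot be dropped as $\sigma\to\infty$.** Take $X=5/2$ and $\phi$ supported in $[0.6,0.7]$. Then $B(s)=2^{-s}$, while $R(s)\to0$ as $t\to\infty$. For large $t$ the relative error is therefore of exact order $2^{-\sigma}$. This is not $O((5/2)^{-\sigma})$ uniformly in $\sigma$.

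**Uniformity in $X$.** To let $X$ grow, [GHK] takes $u(x)=Xf(X\log(x/e)+1)/x$, with $f$ a fixed smooth density supported on $[0,1]$. Then $C_K=X^{K-1}\int|f^{(K-1)}|$, and so
$$R(s)\ll_{f,K}\frac{X^K}{(|s|L)^K}.$$
Thus, in any fixed strip, (1) is uniform in $X$ whenever its error terms are bounded, even with $X^K$ in place of $X^{K+2}$.

Outside that range one must in general keep the exponential form of Theorem A. Indeed, for $s=2i$ and $X\to\infty$, the relation $E_1(z)\sim e^{-z}/z$ gives $R\sim X^{1-s}/((s-1)L)$. So $|e^{R-B}|$ exceeds every power of $X$ along a sequence.

For these weights we also get $Z_X=(1+o(1))\zeta/P_X$ in the setting of Theorem B. That theorem therefore gives the second and fourth moments of $Z_X$.

## 4. Proof of Theorem B

This section is independent of Sections 2 and 3. We cut the approximate functional equation slightly short of its natural length. The shortened sum is handled by the mean value theorem, and the remaining terms need only an upper bound.

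A cut of this kind appears in Soundararajan [S]; compare [BK]. The use of Kloosterman sums for the off-diagonal terms goes back to Estermann [E], Heath-Brown [HB] and Iwaniec [Iw].

### Tools and notation

Write $d_1=1$, $d_2=d$ for the divisor function, and $e(x)=e^{2\pi ix}$. We use Mertens' theorem, Poisson summation, the bounds $d(n)\ll_\eta n^\eta$ and $\sum_{n\le x}d_k(n)^2\ll x(\log x)^{k^2-1}$, and the following facts.

**(a)** There is a real phase $\theta(t)$ with $e^{i\theta(t)}\zeta(\frac12+it)$ real. For $t\ge1$ it satisfies $\theta'(t)=\frac12\log(t/2\pi)+O(1/t)$, and $\theta^{(j)}(t)\ll_j t^{1-j}$ for $j\ge2$. Also $\zeta(s)\ll|t|^{1/2}$ for $\sigma\ge\frac12$, $|t|\ge1$. See [T, Chapter IV].

**(b)** For any interval $I$, $\int_I|\sum_{n\le x}b_nn^{-it}|^2dt=(|I|+O(x))\sum|b_n|^2$. See [IK, Theorem 9.1].

**(c)** Weil's bound [IK, Corollary 11.12] gives, after completing the sum,
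$$\sum_{x\le\xi,\ (x,r)=1}e(c\bar x/r)\ll_\eta(1+\xi/r)(c,r)^{1/2}r^{1/2+\eta}.$$

**(d)** If the Laplace transforms of positive measures $\mu_n$ on $[0,\infty)$ converge at every $\lambda>0$ to that of a measure $\mu$, then $\mu_n[0,x]\to\mu[0,x]$ at each continuity point $x$. See [F, §XIII.1].

Assume $\epsilon<1$, let $s=\frac12+it$, and write $\|f\|^2=T^{-1}\int_T^{2T}|f|^2dt$. Put
$$\ell=\log T,\qquad Y=\exp(\ell^{1-\epsilon/4})=T^{o(1)},\qquad N=\frac{T^{k/2}}{Y^2},\qquad\mathcal L=\Big(\frac\ell{e^\gamma L}\Big)^{k^2}.$$

### 4.1. Truncating the Euler product

Write $P_X(s)^{-k}=\sum\alpha_aa^{-s}$. The $\alpha_a$ are real and are bounded in modulus by the coefficients of $P_X^k$. So $|\alpha_a|\le d(a)$, and $\alpha_a=0$ if $a$ has a prime factor above $X$. Rankin's trick gives, for large $T$,
$$\sum_{a>Y}\frac{|\alpha_a|}{\sqrt a}\le Y^{-1/L}P_X\big(\tfrac12-\tfrac1L\big)^k\le Y^{-1/L}e^{O(\sqrt X)}\le\exp(-\ell^{1-\epsilon/3}).\tag{7}$$
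Also $|P_X(s)|^{-k}\ge e^{-O(\sqrt X)}$. Hence
$$A(t):=\sum_{a\le Y}\alpha_aa^{-s}=(1+o(1))P_X(s)^{-k}$$
uniformly in $t$. It suffices to prove $\|\zeta^kA\|^2\sim g_k\mathcal L$.

Errors will be measured by
$$\kappa(a,b)=\frac{d(a)d(b)}{[a,b]}\,\ell^{k^2-1}\log Y.$$
Since $L\ll\log\ell$,
$$\sum_{a,b}|\alpha_a\alpha_b|\,\kappa(a,b)\le\ell^{k^2-\epsilon/4}\prod_{p\le X}\big(1+O(1/p)\big)=o(\mathcal L).\tag{8}$$
In particular $\|A\|^2=o(\mathcal L)$, by (b).

For $a,b\le Y$ we also have the diagonal bound
$$\sum_{\substack{am=bn\\N/(2Y)\le m\le2T^{k/2}}}\frac{d_k(m)d_k(n)}{am}\ll\kappa(a,b).\tag{9}$$
To see this, write $am=bn=[a,b]r$. Then $d_k(m)d_k(n)\le d(a)d(b)d_k(r)^2$. Since $m/Y\le r\le m$, the variable $r$ lies in $O(\log Y)$ dyadic intervals, and on each of them $\sum d_k(r)^2/r\ll\ell^{k^2-1}$.

### 4.2. The approximate functional equation

Fix a smooth $V:(0,\infty)\to[0,1]$ with $V(x)+V(1/x)=1$ and $V(x)=0$ for $x\ge2$. The function $G(z)=-\int V'(x)x^zdx$ is entire and even. It is real on the imaginary axis, decays rapidly in vertical strips, and has $G(0)=1$.

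Let $Q=(t/2\pi)^{k/2}$. Mellin inversion gives
$$\sum_n\frac{d_k(n)}{n^s}V\Big(\frac nQ\Big)=\frac1{2\pi i}\int_{(1)}\zeta(s+z)^kQ^zG(z)\,\frac{dz}z.$$
Move the line to $\Re z=0$. The pole at $z=1-s$ and the range $|\Im z|>t/2$ contribute $O(1)$, by the decay of $G$. What remains is
$$\frac12\zeta(s)^k+\frac1{2\pi i}\,\mathrm{p.v.}\!\int_{-t/2}^{t/2}\zeta(s+i\tau)^kQ^{i\tau}G(i\tau)\,\frac{d\tau}\tau.$$
By (a), $e^{ik\theta(t)}\zeta(s+i\tau)^kQ^{i\tau}$ differs from the real number $e^{ik\theta(t+\tau)}\zeta(s+i\tau)^k$ by $O(|\tau|+\tau^2)$. Multiply by $e^{ik\theta(t)}$ and take real parts. This gives
$$e^{ik\theta}\zeta(s)^k=2\Re\big(e^{ik\theta}(S+M)\big)+O(1),\tag{10}$$
where
$$S=\sum_n\frac{d_k(n)}{n^s}V\Big(\frac nN\Big),\qquad M=\sum_n\frac{d_k(n)}{n^s}W_t(n),\qquad W_t(x)=V\Big(\frac xQ\Big)-V\Big(\frac xN\Big).$$

### 4.3. The sum $M$ is negligible

**Lemma.** $\|MA\|^2=o(\mathcal L)$.

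*Proof.* Fix a smooth $\Phi\ge\mathbf 1_{[1,2]}$ supported in $[\frac12,3]$. For real $m,n>0$ put
$$I(m,n;\xi)=\frac1T\int\Phi(t/T)W_t(m)W_t(n)e^{-it\xi}\,dt.$$
This vanishes unless $m,n\in[N/2,2T^{k/2}]$. Integration by parts gives
$$I(m,n;\xi)\ll_j(1+T|\xi|)^{-j}\qquad(j\ge0).\tag{11}$$
Expanding the square, $\|MA\|^2\le\sum_{a,b\le Y}|\alpha_a\alpha_bJ(a,b)|$, where
$$J(a,b)=\sum_{m,n}\frac{d_k(m)d_k(n)}{\sqrt{am\cdot bn}}\,I\Big(m,n;\log\frac{am}{bn}\Big).$$
By (8) it suffices to show $J(a,b)\ll\kappa(a,b)$. Since $\kappa(a,b)\ge Y^{-2}$, errors of size $O(T^{-1/5})$ are acceptable.

Put $h=am-bn$ and $H=T^{1/100}$. The terms with $h=0$ are covered by (9). For the others, $|\log(am/bn)|\ge|h|/(2YT^{k/2})$. By (11), they are negligible if $k=1$, and also if $k=2$ and $|h|>H$. So assume $k=2$ and $0<|h|\le H$.

*Opening the divisor functions.* The symmetry of $V$ gives
$$d(m)=2\sum_{xy=m}V(x/y),\qquad d(n)=2\sum_{z\mid n}V(z^2/n).$$
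Put $v=am=axy=T^{1+o(1)}$. Replace $n=(v-h)/b$ by $v/b$ in all smooth factors, and replace $\log(am/bn)$ by $h/v$. Each term changes by $O(H^2T^{-2+o(1)})$, so the total change is $O(H^3T^{-1+o(1)})$. We are left with
$$4\sum_{0<|h|\le H}\ \sum_{z\ge1}\ \sum_{\substack{x,y\ge1\\axy\equiv h\ (\mathrm{mod}\ bz)}}f_{h,z}(x,y),\tag{12}$$
where
$$f_{h,z}(x,y)=\frac1v\,V\Big(\frac xy\Big)V\Big(\frac{bz^2}v\Big)I\Big(\frac va,\frac vb;\frac hv\Big).$$
On the support we have $x,z\le2\sqrt T$ and $N/2\le xy\le2T$. Moreover
$$xy\,|\partial_x\partial_yf_{h,z}|\ll v^{-1}(1+TH/v)^2\ll H^2T^{-1+o(1)}.\tag{13}$$

Put $q=bz$ and $g=(ax,q)$. Split the congruence condition into its mean over $y$ and a remainder:
$$\mathbf 1_{axy\equiv h\ (q)}=\frac gq\mathbf 1_{g\mid h}+\Delta(x,y).$$

*The remainder.* We have $\Delta=0$ unless $g\mid h$. Fix one of these $T^{o(1)}$ values of $g$, and put $r=q/g$ and $a_0=(a,q)$. The relevant $x$ are $x=(g/a_0)x'$ with $(x',r)=1$.

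The congruence becomes $y\equiv c\,\overline{x'}\pmod r$, where $c=(h/g)\overline{(a/a_0)}$ satisfies $(c,r)\le H$. Thus
$$\Delta(x,y)=\frac1r\sum_{\substack{-r/2<j\le r/2\\j\ne0}}e\Big(\frac{j(y-c\,\overline{x'})}r\Big).$$
The sum of $e(jy/r)$ over an interval of $y$ is $O(r/|j|)$. Apply (c) to the sum over $x'$, and use $q/H\le r\le q$ and $\sum_{j\le r}(j,r)/j\le T^{o(1)}$. For $\xi\le2\sqrt T$ and all $\xi'$ we obtain
$$\sum_{x\le\xi,\ y\le\xi'}\Delta(x,y)\ll HT^{o(1)}\big(q^{1/2}+T^{1/2}q^{-1/2}\big).$$
Now use partial summation in $x$ and $y$ with (13), and sum over $h$ and $z\le2\sqrt T$. The contribution of $\Delta$ to (12) is
$$\ll H^2T^{-1+o(1)}\cdot H\cdot HT^{3/4}\ll T^{-1/5}.$$

*The mean.* Fix $x,y,z$, and put $\Psi(t)=\Phi(t/T)W_t(v/a)W_t(v/b)$. Poisson summation gives
$$\sum_{h\in g\mathbb Z}I\Big(\frac va,\frac vb;\frac hv\Big)=\frac{2\pi v}{gT}\sum_{j\in\mathbb Z}\Psi\Big(\frac{2\pi jv}g\Big)\ll1,$$
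because only $1\le j\le3gT/(2\pi v)$ contribute. By (11), removing the terms $h=0$ and $|h|>H$ costs $O(1)$.

So the sum of $f_{h,z}(x,y)$ over $0<|h|\le H$ with $g\mid h$ is $O(1/(axy))$. On the support, $\sum_y1/y\ll\log Y$. The mean therefore contributes $O(\log Y)$ times
$$\sum_{x,z\le2\sqrt T}\frac{(ax,bz)}{ax\cdot bz}\ll\ell^2\sum_{g\le T}\frac g{[a,g][b,g]}\le\frac{\ell^2}{[a,b]}\sum_{g\le T}\frac{([a,b],g)}g\ll\frac{d(a)d(b)}{[a,b]}\,\ell^3.$$
The middle step uses $(a,g)(b,g)\le(a,b)\,([a,b],g)$, which can be checked prime by prime. The total is $O(\kappa(a,b))$. ∎

### 4.4. The main term

By (10), the Lemma and $\|A\|^2=o(\mathcal L)$, it remains to show that
$$\|2\Re(e^{ik\theta}S)\,A\|^2\sim g_k\mathcal L.$$
The integrand is nonnegative and equals
$$2|SA|^2+2\Re\big(e^{2ik\theta}S^2|A|^2\big).$$
Integrate it against $\Phi(t/T)$, where $\Phi$ is now any fixed smooth function supported in $[\frac12,3]$.

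The second part expands into $T^{O(1)}$ terms with phase $2k\theta(t)-t\log(m_1m_2a/b)$, where $m_1m_2a/b\le4T^k/Y^3$. By (a), this phase has derivative at least 1, and $j$th derivative $O_j(T^{1-j})$ for $j\ge2$. Repeated integration by parts shows that the second part is negligible.

For the first part, write $SA=\sum c_nn^{-s}$. This polynomial has length at most $2NY=o(T)$, so (b) applies. Approximating $\mathbf 1_{[1,2]}$ from above and below by $\Phi$, we get
$$\|2\Re(e^{ik\theta}S)\,A\|^2\sim2\sum_n\frac{c_n^2}n.\tag{14}$$
By (9) and (8), the terms with $n>N/2$ contribute $o(\mathcal L)$.

For the other terms, define $\beta_n$ by
$$\sum_n\frac{\beta_n}{n^z}=\Big(\frac{\zeta(z)}{P_X(z)}\Big)^k=\exp\Big(k\sum_{n>X}\frac{\Lambda(n)}{n^z\log n}\Big)\qquad(\Re z>1).$$
For $n\le N/2$ we have $\beta_n-c_n=\sum_{am=n,\ a>Y}\alpha_ad_k(m)$. Minkowski's inequality and (7) give
$$\Big(\sum_{n\le N/2}\frac{(\beta_n-c_n)^2}n\Big)^{1/2}\ll\ell^{k^2/2}\sum_{a>Y}\frac{|\alpha_a|}{\sqrt a}=o(1).\tag{15}$$

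The sequence $\beta_n$ is multiplicative, and $0\le\beta_n\le d_k(n)$. It vanishes at prime powers $p^j\le X$, and $\beta_p=k$ for $p>X$. In the Euler product of $\sum\beta_n^2n^{-1-\eta}$, the terms $p^j>X$ with $j\ge2$ are bounded by the tail of a convergent series. So they change the product by a factor $1+o(1)$.

Take $\eta=\lambda/\ell$ with $\lambda>0$ fixed. Since $\eta L\to0$, Mertens' theorem gives
$$\sum_n\frac{\beta_n^2}{n^{1+\eta}}\sim\Big(\zeta(1+\eta)\prod_{p\le X}(1-p^{-1-\eta})\Big)^{k^2}\sim\frac{\mathcal L}{\lambda^{k^2}}.$$
Apply (d) to the measures with mass $\beta_n^2/(n\mathcal L)$ at $(\log n)/\ell$. Their distribution functions tend to the continuous function $x^{k^2}/(k^2)!$. Since $\log(N/2)/\ell\to k/2$,
$$2\sum_{n\le N/2}\frac{\beta_n^2}n\sim\frac{2(k/2)^{k^2}}{(k^2)!}\,\mathcal L.$$
The constant is $1$ for $k=1$ and $1/12$ for $k=2$. With (14) and (15), this proves Theorem B. ∎
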